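\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem*{que*}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\w}{\omega}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newc\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fin}{\mathsf{FIN}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\covM}{\mathsf{cov}(\mathcal{M})}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\rk}{rk}

\title[Ordinal ultrafilters and barriers]{Ordinal ultrafilters and barriers: The limit case of Baumgartner's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
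We prove in \textsf{ZFC} that there is no proper $J_{\w^\lambda}$-ultrafilter for any countable limit ordinal $\lambda$. This answers a question of Baumgartner from 1995, whose first case $\lambda=\w$ was settled by Starosolski. The proof measures order types by convergent sequences indexed by barriers. It follows that every ordinal ultrafilter has a rank which is attained by a single function. We also bound the least rank of a non-principal Rudin--Keisler image of such an ultrafilter, and we show under $\covM=\cont$ that the bound is optimal at every limit rank, extending a theorem of Laflamme.
\end{abstract}

\maketitle

\section{Introduction}

Ordinal ultrafilters were introduced by J. Baumgartner in \cite{baumgartner} as a transfinite scale of weakenings of the notion of P-point. For $\alpha<\w_1$, let $J_{\w^\alpha}$ be the ideal of subsets of $\w_1$ of order type less than $\w^\alpha$. An ultrafilter $\cU$ on $\w$ is a \emph{$J_{\w^\alpha}$-ultrafilter} if every $f:\w\to\w_1$ sends some element of $\cU$ to a set in $J_{\w^\alpha}$. It is a \emph{proper} (or \emph{strict}) one if, in addition, it is not a $J_{\w^\beta}$-ultrafilter for any $\beta<\alpha$. An \emph{ordinal ultrafilter} is a $J_{\w^\alpha}$-ultrafilter for some $\alpha<\w_1$.

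Baumgartner showed that the non-principal $J_{\w^2}$-ultrafilters are the P-points, and that a single P-point yields proper $J_{\w^\alpha}$-ultrafilters for all countable successor ordinals $\alpha\geq2$. In the other direction, every proper $J_{\w^{\alpha+2}}$-ultrafilter has a P-point below it in the Rudin--Keisler order. He left the limit levels open, even under \textsf{CH} or Martin's Axiom.

\begin{que*}[\cite{baumgartner}]
Let $\lambda$ be a countable limit ordinal. Can there be a proper $J_{\w^\lambda}$-ultrafilter?
\end{que*}

The study of these classes was continued by C. Laflamme \cite{laflamme} and J. Brendle \cite{brendle}. Among other results, Laflamme used Martin's Axiom for $\sigma$-centered posets to build a proper $J_{\w^{\w+1}}$-ultrafilter with no P-point below it. Later, A. Starosolski \cite{cascades} proved by means of sequential cascades that the answer to the question is negative for $\lambda=\w$. As far as we know, no other case has been decided.

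A related classification is Starosolski's \emph{P-hierarchy} \cite{phierarchy}, which sorts ultrafilters by the iterated Fr\'echet filters that they contain. There the limit levels are consistently non-empty, by a theorem of M. Machura and A. Starosolski under \textsf{CH} \cite{machura}.

In this paper we show that the answer to Baumgartner's question is negative for every $\lambda$, with no assumptions beyond \textsf{ZFC}. We phrase the proof in the language of C. Corral, O. Guzm\'an, C. L\'opez-Callejas, P. Memarpanahi, P. Szeptycki and S. Todor\v{c}evi\'c \cite{barriers}. They regard a function on a barrier of rank $\alpha$ as an $\alpha$-dimensional sequence, and prove that in a compact metric space all such sequences have convergent subsequences. We use this to lift sets of order type $\w^\alpha$ through continuous maps. Countably many ordinal-valued functions can then be absorbed into one, because modulo an ultrafilter they all factor continuously through a single countable compact space.

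Section \ref{sec:barriers} collects what we need about barriers and expresses order types in terms of higher dimensional sequences.

In Section \ref{sec:rank} we define the rank of an ultrafilter and prove that a countable rank is always attained. The solution to Baumgartner's problem is Corollary \ref{cor:main}.

In Section \ref{sec:RK} we show that an ultrafilter of rank $\mu+\delta$, with $\delta>0$, has a non-principal Rudin--Keisler image of rank at most $\delta$.

Finally, in Section \ref{sec:examples} we use the ideals $\fin^\cB$ of \cite{barriers} to show that, under $\covM=\cont$, this bound cannot be improved at any limit rank. This extends Laflamme's example from $\w$ to all countable limit ordinals, and weakens its hypothesis.

We write $\otp X$ for the order type of $X$ and give ordinals the order topology. Two facts of ordinal arithmetic will be used freely: a finite union of sets in $J_{\w^\alpha}$ is in $J_{\w^\alpha}$, and if $(\alpha_n)$ is non-decreasing with $\sup_n(\alpha_n+1)=\alpha$, then $\sum_{n\in E}\w^{\alpha_n}=\w^\alpha$ for every infinite $E$.

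All ideals and ultrafilters other than the $J_{\w^\alpha}$ live on countable sets, and ideals are not required to contain the finite sets. The dual ideal of $\cU$ is $\cU^*$. The \emph{images} of $\cU$ are the ultrafilters $g(\cU)=\{Z\subseteq\w:g^{-1}[Z]\in\cU\}$, where $g$ is a function into $\w$. For ideals $\cI$ on $S$ and $\cJ$ on $S'$, we write $\cI\leq_K\cJ$ if there is $e:S'\to S$ with $e^{-1}[Z]\in\cJ$ for all $Z\in\cI$. We refer to \cite{blass} for $\covM$ and to \cite{kechris} for Baire category.

\section{Barriers and higher dimensional sequences}\label{sec:barriers}

For $M\in[\w]^\w$ and a finite set $u$, let $M/u$ be the set of elements of $M$ larger than all elements of $u$, and let $M/n=M/\{n\}$. For $X\subseteq[\w]^{<\w}$ put
\[
X[n]=\{s\setminus\{n\}:s\in X,\ \min(s)=n\}\quad\text{and}\quad X|M=\{s\in X:s\subseteq M\}.
\]

\begin{dfn}[\cite{pudlak}]
A family $\cB\subseteq[M]^{<\w}$ is \emph{$0$-uniform} on $M$ if $\cB=\{\emptyset\}$. For $0<\alpha<\w_1$, it is \emph{$\alpha$-uniform} on $M$ if $\emptyset\notin\cB$ and $\cB[n]$ is $\alpha_n$-uniform on $M/n$ for every $n\in M$, where
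\begin{itemize}
\item $\alpha_n+1=\alpha$ for all $n$, if $\alpha$ is a successor, and
\item $(\alpha_n)_{n\in M}$ is strictly increasing with limit $\alpha$, if $\alpha$ is a limit.
\end{itemize}
\end{dfn}

We call such a family a \emph{uniform barrier of rank $\alpha$}. The usual requirement that a barrier be an antichain under inclusion plays no role here, and we do not impose it.

Let $T(\cB)$ be the tree of initial segments of elements of $\cB$. The following facts are immediate by induction. There are uniform barriers of every countable rank. The tree $T(\cB)$ is well-founded, its terminal nodes are the elements of $\cB$, and the immediate successors of any other node $u$ are the sets $u\cup\{n\}$ with $n\in M/u$. If $N\in[M]^\w$, then $\cB|N$ is $\alpha$-uniform on $N$ and $T(\cB|N)=T(\cB)|N$.

\begin{dfn}[\cite{barriers}]
For $\cB=\{\emptyset\}$, the ideal $\fin^\cB$ contains only the empty set. For a uniform barrier of positive rank, $\fin^\cB$ consists of the sets $X\subseteq\cB$ such that $X[n]\in\fin^{\cB[n]}$ for all but finitely many $n$.
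\end{dfn}

By induction, $\cB\notin\fin^\cB$. We order $\cB$ lexicographically, so that $s$ precedes $t$ when $\min(s\mathbin{\triangle}t)\in s$.

\begin{lem}\label{lem:lex}
If $\cB$ is $\alpha$-uniform and $X\subseteq\cB$ is not in $\fin^\cB$, then $X$ is well ordered in type $\w^\alpha$.
\end{lem}

\begin{proof}
This is clear for $\alpha=0$. Otherwise $X$ is the ordered sum of the sets $X[n]$. By induction $\otp X[n]\leq\otp\cB[n]=\w^{\alpha_n}$, with equality for infinitely many $n$.
\end{proof}

We will need convergence at every node of $T(\cB)$, and not only at its root.

\begin{dfn}
Let $K$ be a compact metrizable space, $Y\subseteq K$, and let $\cB$ be $\alpha$-uniform on $M$. An \emph{$\alpha$-dimensional sequence in $Y$} is a function $\varphi:T(\cB)\to K$ such that $\varphi[\cB]\subseteq Y$ and
\[
\varphi(u)=\lim_{n\in M/u}\varphi(u\cup\{n\})\quad\text{for every }u\in T(\cB)\setminus\cB.
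\]
It is \emph{non-trivial} if $\varphi(u\cup\{n\})\neq\varphi(u)$ for all such $u$ and all $n\in M/u$.
\end{dfn}

Both properties are preserved when $\varphi$ is restricted to $T(\cB|N)$ for $N\in[M]^\w$. The next lemma is the form that we need of the sequential compactness of compact metric spaces in all countable dimensions \cite[Section 4]{barriers}; see also \cite{carroy} and, for finite ranks, \cite{kubis}. We include the short proof.

\begin{lem}\label{lem:converge}
Let $K$ be compact metrizable, let $\cB$ be $\alpha$-uniform on $M$ and let $\psi:\cB\to K$. There is $N\in[M]^\w$ such that the restriction of $\psi$ to $\cB|N$ extends to an $\alpha$-dimensional sequence on $T(\cB|N)$.
\end{lem}

\begin{proof}
We argue by induction on $\alpha$, the case $\alpha=0$ being trivial. Let $N_0=M$. Given $N_i$, let $m_i=\min(N_i)$. The inductive hypothesis gives an infinite $N_{i+1}\subseteq N_i/m_i$ such that the function $s\mapsto\psi(\{m_i\}\cup s)$ on $\cB[m_i]|N_{i+1}$ extends to an $\alpha_{m_i}$-dimensional sequence $\psi_i$.

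Choose an infinite $E\subseteq\w$ such that $(\psi_i(\emptyset))_{i\in E}$ converges to some $y\in K$, and let $N=\{m_i:i\in E\}$. Since $N/m_i\subseteq N_{i+1}$, we can define the extension on $T(\cB|N)$ by $\emptyset\mapsto y$ and $\{m_i\}\cup u\mapsto\psi_i(u)$.
\end{proof}

The following two propositions are barrier versions of classical facts about Cantor--Bendixson derivatives.

\begin{propo}\label{prop:lift}
Let $\pi:L\to K$ be a continuous map between compact metrizable spaces and let $Y\subseteq L$. If there is a non-trivial $\alpha$-dimensional sequence in $\pi[Y]$, then there is one in $Y$.
\end{propo}

\begin{proof}
Let $\varphi:T(\cB)\to K$ be such a sequence in $\pi[Y]$. For each $s\in\cB$ pick $\psi(s)\in Y$ with $\pi(\psi(s))=\varphi(s)$. By Lemma \ref{lem:converge}, for some infinite $N$ the restriction of $\psi$ to $\cB|N$ extends to an $\alpha$-dimensional sequence $\bar\psi:T(\cB|N)\to L$.

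The functions $\pi\circ\bar\psi$ and $\varphi$ agree on the terminal nodes of $T(\cB|N)$. By continuity of $\pi$, they agree at any other node once they agree at its immediate successors. As the tree is well-founded, they agree everywhere on it. Hence $\bar\psi$ is non-trivial, because $\varphi$ is.
\end{proof}

\begin{propo}\label{prop:otp}
Let $\theta<\w_1$ and $Y\subseteq[0,\theta]$. There is a non-trivial $\alpha$-dimensional sequence in $Y$ if and only if $\otp Y\geq\w^\alpha$.
\end{propo}

\begin{proof}
Assume that $\otp Y\geq\w^\alpha$ and let $\cB$ be $\alpha$-uniform. By Lemma \ref{lem:lex} there is a strictly increasing $\varphi:\cB\to Y$. Extend it to $T(\cB)$ by
\[
\varphi(u)=\sup\{\varphi(s):s\in\cB\text{ and }u\text{ is an initial segment of }s\}.
\]
If $u\notin\cB$, the extensions of $u$ in $\cB$ are split into infinitely many consecutive non-empty intervals by the value $n$ of their next element. So the ordinals $\varphi(u\cup\{n\})$ are non-decreasing in $n$, lie strictly below $\varphi(u)$ and have supremum $\varphi(u)$. Thus $\varphi$ is a non-trivial $\alpha$-dimensional sequence.

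For the converse, we show by induction on $\alpha$ that if $\varphi$ is a non-trivial $\alpha$-dimensional sequence in $Y$, then $\otp(Y\cap V)\geq\w^\alpha$ for every open $V\ni\varphi(\emptyset)$. If $\alpha=0$, then $\varphi(\emptyset)\in Y\cap V$. If $\alpha>0$, the ordinals $\varphi(\{n\})$ converge to $\varphi(\emptyset)$ and are different from it. So there are $n_0<n_1<\cdots$ such that the ordinals $\xi_i=\varphi(\{n_i\})$ are strictly increasing and belong to $V$. For $i\geq1$, the set $V_i=V\cap(\xi_{i-1},\xi_i]$ is an open neighborhood of $\xi_i$. The inductive hypothesis, applied to $u\mapsto\varphi(\{n_i\}\cup u)$, gives $\otp(Y\cap V_i)\geq\w^{\alpha_{n_i}}$. Therefore $\otp(Y\cap V)\geq\sum_{i\geq1}\w^{\alpha_{n_i}}=\w^\alpha$.
\end{proof}

\section{The rank of an ultrafilter}\label{sec:rank}

Let $\cU$ be an ultrafilter on a countable set $S$ and let $f:S\to\w_1$. The least value of $\otp f[A]$ for $A\in\cU$ is a power of $\w$. Otherwise it would be a sum of two smaller ordinals, and one of the two corresponding parts of $A$ would belong to $\cU$.

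\begin{dfn}
Let $\rk_\cU(f)$ be the ordinal $\alpha$ such that $\min\{\otp f[A]:A\in\cU\}=\w^\alpha$. The \emph{rank} of $\cU$ is
\[
\rk(\cU)=\sup\{\rk_\cU(f):f:S\to\w_1\}\leq\w_1.
\]
\end{dfn}

Thus $\cU$ is a $J_{\w^\alpha}$-ultrafilter if and only if $\rk_\cU(f)<\alpha$ for every $f$. The ultrafilters of rank $0$ are the principal ones, those of rank $1$ are the P-points, and $\rk(g(\cU))\leq\rk(\cU)$ for every $g$. A proper $J_{\w^\lambda}$-ultrafilter, for a limit ordinal $\lambda$, is an ultrafilter of rank $\lambda$ for which the supremum is not attained.

Given countably many functions into countable ordinals, their diagonal product determines all of them, but its range may have uncountable closure. We correct this by keeping the first $n$ coordinates only where they are all very close to their limits along $\cU$.

\begin{lem}\label{lem:pack}
For $m\in\w$, let $K_m$ be a countable compact metrizable space and let $f_m:S\to K_m$. There are a countable compact set $L\subseteq\prod_mK_m$ and a function $g:S\to L$ such that
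\[
\{x\in S:g(x)(m)=f_m(x)\}\in\cU\quad\text{for every }m\in\w.
\]
\end{lem}

\begin{proof}
Fix a compatible metric $d_m$ on $K_m$, let $p_m$ be the limit of $f_m$ along $\cU$, and let $p=(p_m)_{m\in\w}$. Define
\[
L_n=\Big\{y\in\prod_mK_m: d_m(y(m),p_m)\leq2^{-n}\text{ for }m\leq n,\text{ and }y(m)=p_m\text{ for }m>n\Big\}.
\]
Each $L_n$ is countable and compact and contains $p$. Every neighborhood of $p$ contains all but finitely many of the $L_n$. Hence $L=\bigcup_nL_n$ is countable and compact.

The sets
\[
W_n=\{x\in S:d_m(f_m(x),p_m)\leq2^{-n}\text{ for all }m\leq n\}
\]
form a decreasing sequence in $\cU$. For $x\in W_n\setminus W_{n+1}$ put
\[
g(x)=(f_0(x),\dots,f_n(x),p_{n+1},p_{n+2},\dots)\in L_n,
\]
and for all remaining $x$ put $g(x)=p$. If $x\in\bigcap_nW_n$, then $f_m(x)=p_m$ for every $m$. It follows that $g(x)(m)=f_m(x)$ for every $x\in W_m$.
\end{proof}

\begin{thm}\label{thm:main}
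Let $\cU$ be an ultrafilter on a countable set $S$ and let $f_m:S\to\w_1$ for $m\in\w$. There is $g:S\to\w_1$ such that $\rk_\cU(g)\geq\rk_\cU(f_m)$ for every $m$.
\end{thm}

\begin{proof}
Let $\alpha_m=\rk_\cU(f_m)$ and choose $\theta_m<\w_1$ with $f_m[S]\subseteq K_m=[0,\theta_m]$. Take $L$ and $g$ as in Lemma \ref{lem:pack}, and let $\pi_m:L\to K_m$ be the projection. By the theorem of Mazurkiewicz and Sierpi\'nski \cite{mazurkiewicz}, every non-empty countable compact metrizable space is homeomorphic to $[0,\theta]$ for some $\theta<\w_1$. We identify $L$ with such an interval, so that $g$ becomes a function into $\w_1$ and the maps $\pi_m$ remain continuous.

Fix $A\in\cU$ and $m\in\w$. The set $A'=\{x\in A:\pi_m(g(x))=f_m(x)\}$ is in $\cU$, and $\pi_m[g[A]]\supseteq f_m[A']$. Hence $\otp\pi_m[g[A]]\geq\w^{\alpha_m}$. By Proposition \ref{prop:otp} there is a non-trivial $\alpha_m$-dimensional sequence in $\pi_m[g[A]]$, and by Proposition \ref{prop:lift} there is one in $g[A]$. Applying Proposition \ref{prop:otp} again, we get $\otp g[A]\geq\w^{\alpha_m}$. Since $A\in\cU$ was arbitrary, $\rk_\cU(g)\geq\alpha_m$.
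\end{proof}

\begin{coro}\label{cor:main}
If $\rk(\cU)=\alpha<\w_1$, then $\rk_\cU(g)=\alpha$ for some $g$, and $\cU$ is a proper $J_{\w^{\alpha+1}}$-ultrafilter. In particular, there is no proper $J_{\w^\lambda}$-ultrafilter for any countable limit ordinal $\lambda$.
\end{coro}

\begin{proof}
As $\alpha$ is countable, there are functions $f_m$ with $\sup_m\rk_\cU(f_m)=\alpha$. Theorem \ref{thm:main} gives $g$ with $\rk_\cU(g)=\alpha$, so $\cU$ is a $J_{\w^\beta}$-ultrafilter exactly when $\beta>\alpha$. Every ordinal ultrafilter has countable rank, so the least such $\beta$ is always a successor.
\end{proof}

Together with Baumgartner's construction at successor levels, this determines which levels are occupied.

\begin{coro}
Assume that there is a P-point and let $2\leq\alpha<\w_1$. There is a proper $J_{\w^\alpha}$-ultrafilter if and only if $\alpha$ is a successor ordinal.\qed
\end{coro}

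\section{Rudin--Keisler images of ordinal ultrafilters}\label{sec:RK}

We now ask how far the rank can be lowered by passing to a non-principal image. The next result extends Baumgartner's theorem that a proper $J_{\w^{\alpha+2}}$-ultrafilter has a P-point below it.

\begin{propo}\label{prop:add}
Let $\cU$ be an ultrafilter on $S$ and let $f:S\to\w_1$ satisfy $\rk_\cU(f)>\mu$. There is $c:S\to\w$ such that $c(\cU)$ is non-principal and
\[
\rk(\cU)\geq\mu+\rk(c(\cU)).
\]
\end{propo}

\begin{proof}
Let $\theta$ be least with $f^{-1}[0,\theta]\in\cU$. Since $\rk_\cU(f)>0$, the function $f$ is not constant on any set in $\cU$. Hence $f^{-1}[0,\theta)\in\cU$ and $\theta$ is a limit ordinal. Changing $f$ outside a set in $\cU$, we may assume that $f[S]\subseteq[0,\theta)$. Fix an increasing sequence $(\theta_n)$ with limit $\theta$ and let $c(x)$ be the least $n$ with $f(x)\leq\theta_n$. By the minimality of $\theta$, the ultrafilter $c(\cU)$ is non-principal.

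For $A\in\cU$ let
\[
E(A)=\{n\in\w:\otp f[A\cap c^{-1}(n)]\geq\w^\mu\}.
\]
We claim that $E(A)\in c(\cU)$. If not, then $A'=A\setminus c^{-1}[E(A)]$ is in $\cU$. The set $f[A']$ is an ordered sum of $\w$ sets of type less than $\w^\mu$, so $\otp f[A']\leq\w^\mu$. This contradicts $\rk_\cU(f)>\mu$.

Now take any $e:\w\to\w_1$, let $\gamma=\rk_{c(\cU)}(e)$ and define $g(x)=\theta\cdot e(c(x))+f(x)$. Let $A\in\cU$. For every $\zeta\in e[E(A)]$, the set $g[A]$ meets the interval $[\theta\cdot\zeta,\theta\cdot(\zeta+1))$ in a set of type at least $\w^\mu$. By the claim, $\otp e[E(A)]\geq\w^\gamma$, so $\otp g[A]\geq\w^\mu\cdot\w^\gamma=\w^{\mu+\gamma}$. Thus $\rk(\cU)\geq\mu+\gamma$, and we take the supremum over $e$.
\end{proof}

\begin{coro}\label{cor:image}
If $\rk(\cU)=\mu+\delta<\w_1$ with $\delta>0$, then $\cU$ has a non-principal image of rank at most $\delta$.\qed
\end{coro}

The strongest conclusion is obtained when $\delta$ is the last term $\w^\xi$ in the Cantor normal form of $\rk(\cU)$. For a successor rank it gives a P-point. We will see next that for limit ranks nothing better can be proved.

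\section{Some ultrafilters of limit rank}\label{sec:examples}

We will build the dual ideal of our ultrafilter as a directed union of Borel ideals, each obtained by finitely many restrictions and sums along barriers. It is shown in \cite[Section 5]{barriers}, by induction on the rank, that a function on a barrier has a small image in any uniform barrier of larger rank, after passing to a suitable subset. We need a counterpart of this for functions into $\w_1$, in which the small set can be chosen generically. A single choice will then work for fewer than $\covM$ ideals at once.

For each limit ordinal $\theta<\w_1$ fix an increasing sequence $(\eta_n)$ with limit $\theta$, and let $V_n(\theta)=(\eta_n,\theta]$. If $\theta$ is not a limit, let $V_n(\theta)=\{\theta\}$.

\begin{dfn}
For $\theta,\beta<\w_1$ we define a non-empty Polish space $P(\theta,\beta)$, and a set $D(z)\subseteq[0,\theta]$ for each $z\in P(\theta,\beta)$, by recursion on $\beta$. We regard the spaces as pairwise disjoint.
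\begin{itemize}
\item $P(\theta,0)$ has a single point $z$, and $D(z)=\{\theta\}$.
\item For $\beta>0$, let $Q(\theta,\beta)$ be the topological sum of the spaces $P(\theta',\beta')$ with $\theta'\leq\theta$ and $\beta'<\beta$. Put $P(\theta,\beta)=Q(\theta,\beta)^\w$ and
\[
D(z)=\bigcup_{n\in\w}\big(D(z(n))\cap V_n(\theta)\big).
\]
\end{itemize}
\end{dfn}

\begin{lem}\label{lem:small}
If $z\in P(\theta,\beta)$, then $\otp D(z)\leq\w^\beta+1$.
\end{lem}

\begin{proof}
We use induction on $\beta$, and may assume that $\beta>0$. If $\eta<\theta$, then $D(z)\cap[0,\eta]$ is covered by finitely many of the sets $D(z(n))$. Each of these has type less than $\w^\beta$, and hence so does $D(z)\cap[0,\eta]$. Therefore $\otp(D(z)\setminus\{\theta\})\leq\w^\beta$.
\end{proof}

Let $\cI$ be an ideal on a countable set $S$, let $X\notin\cI$ and let $f:S\to\w_1$. We denote by $\theta(\cI,X,f)$ the least $\theta$ such that $X\cap f^{-1}[0,\theta]\notin\cI$.

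\begin{dfn}
An ideal $\cI$ on $S$ is \emph{$\beta$-tame} if it is Borel and, for all $X\notin\cI$ and $f:S\to\w_1$, the set
\[
\{z\in P(\theta(\cI,X,f),\beta):X\cap f^{-1}[D(z)]\notin\cI\}
\]
is comeager.
\end{dfn}

The ideal $\{\emptyset\}$ is $0$-tame. If $\cI$ is $\beta$-tame and $A\subseteq S$, then $\cI|A=\{X\subseteq S:X\cap A\in\cI\}$ is also $\beta$-tame, since $\theta(\cI|A,X,f)=\theta(\cI,X\cap A,f)$.

\begin{lem}\label{lem:glue}
Let $\bF$ be a non-empty family of ideals on $S$ such that each $\cI\in\bF$ is $\beta_\cI$-tame for some $\beta_\cI<\beta$. Suppose that $X$ belongs to no member of $\bF$, let $f:S\to\w_1$, and let $\theta=\sup\{\theta(\cI,X,f):\cI\in\bF\}$. Then for comeager many $z\in P(\theta,\beta)$ there is $\cI\in\bF$ with $X\cap f^{-1}[D(z)]\notin\cI$.
\end{lem}

\begin{proof}
For each $n$ choose $\cI_n\in\bF$ such that $\theta_n=\theta(\cI_n,X,f)$ is in $V_n(\theta)$. The space $Q_n=P(\theta_n,\beta_{\cI_n})$ is a non-empty open subset of $Q(\theta,\beta)$, and
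\[
G_n=\{y\in Q_n:X\cap f^{-1}[D(y)]\notin\cI_n\}
\]
is comeager in $Q_n$. The set of $z$ such that $z(n)\in Q_n$ for some $n$ is open and dense. The set of $z$ such that $z(n)\in Q_n\setminus G_n$ for some $n$ is meager. So for comeager many $z$ there is $n$ with $z(n)\in G_n$.

Fix such $z$ and $n$. The set $[0,\theta]\setminus V_n(\theta)$ is either empty or of the form $[0,\eta]$ with $\eta<\theta_n$, so the part of $X$ mapped into it belongs to $\cI_n$. Since $D(z)\supseteq D(z(n))\cap V_n(\theta)$, we conclude that $X\cap f^{-1}[D(z)]\notin\cI_n$.
\end{proof}

Given an ideal $\cI$ on $S$, a uniform barrier $\cB$ and pairwise disjoint sets $S_b\subseteq S$ for $b\in\cB$, define the ideal
\[
\cI^\cB=\big\{X\subseteq S:\{b\in\cB:X\cap S_b\notin\cI\}\in\fin^\cB\big\}.
\]
The sets $S_b$ will be clear from the context. Note that $\cI\subseteq\cI^\cB$, and that $\cI\subseteq\cJ$ implies $\cI^\cB\subseteq\cJ^\cB$.

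\begin{propo}\label{prop:sum}
If $\cI$ is $\beta$-tame and $\cB$ is $\gamma$-uniform, then $\cI^\cB$ is $(\beta+\gamma)$-tame. In particular, $\fin^\cB$ is $\gamma$-tame.
\end{propo}

\begin{proof}
We use induction on $\gamma$. If $\gamma=0$, then $\cI^\cB=\cI|S_\emptyset$. Let $\gamma>0$, and let $\cI_n$ be the ideal $\cI^{\cB[n]}$ defined from the sets $S_{\{n\}\cup b}$ for $b\in\cB[n]$. It is $(\beta+\gamma_n)$-tame, where $\gamma_n<\gamma$ is the rank of $\cB[n]$. A set is in $\cI^\cB$ if and only if it is in $\cI_n$ for all but finitely many $n$. In particular, $\cI^\cB$ is Borel.

Let $X\notin\cI^\cB$, let $f:S\to\w_1$ and put $\theta=\theta(\cI^\cB,X,f)$. The set
\[
E=\{n:X\cap f^{-1}[0,\theta]\notin\cI_n\}
\]
is infinite, and $\theta(\cI_n,X,f)\leq\theta$ for $n\in E$. For each $\eta<\theta$, only finitely many $n\in E$ satisfy $\theta(\cI_n,X,f)\leq\eta$. Hence
\[
\sup\{\theta(\cI_n,X,f):n\in E,\ n\geq k\}=\theta\quad\text{for every }k\in\w.
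\]
Apply Lemma \ref{lem:glue} to each of the families $\{\cI_n:n\in E,\ n\geq k\}$. For comeager many $z\in P(\theta,\beta+\gamma)$, we obtain infinitely many $n$ such that $X\cap f^{-1}[D(z)]\notin\cI_n$. This says that $X\cap f^{-1}[D(z)]\notin\cI^\cB$.

For the last assertion take $S=\cB$, $\cI=\{\emptyset\}$ and $S_b=\{b\}$.
\end{proof}

In the next proof we use two standard facts. In a non-empty Polish space, fewer than $\covM$ comeager sets have a common point. A proper Borel ideal on $\w$ containing all finite sets is meager, by the topological zero-one law.

\begin{thm}[$\covM=\cont$]\label{thm:example}
Let $\lambda=\mu+\delta<\w_1$, where $\delta=\w^\xi$ and $\xi\geq1$. There is an ultrafilter $\cU$ of rank $\lambda$ such that every non-principal image $g(\cU)$ satisfies
\begin{enumerate}
\item $\fin^\cB\leq_K g(\cU)^*$ for every uniform barrier $\cB$ with rank in $[1,\delta)$, and
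\item $\rk(g(\cU))\geq\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
Note that $\beta+\gamma<\lambda$ whenever $\beta<\lambda$ and $\gamma<\delta$. Fix a $(\mu+1)$-uniform barrier $\cC$. The ultrafilter will live on $S=\cC$. List in order type $\cont$ all functions $f:S\to\w_1$ and all pairs $(g,\cB)$, where $g:S\to\w$ and $\cB$ is a uniform barrier on $\w$ with rank in $[1,\delta)$.

We recursively construct an increasing sequence $(\bF_\alpha)_{\alpha\leq\cont}$ of families of proper ideals on $S$ such that:
\begin{itemize}
\item $|\bF_\alpha|\leq|\alpha|+\aleph_0$,
\item $\bF_\alpha$ is upwards directed under inclusion, and
\item each member of $\bF_\alpha$ is $\beta$-tame for some $\beta<\lambda$.
\end{itemize}
Start with $\bF_0=\{\fin^\cC\}$, which is allowed by Proposition \ref{prop:sum}, and take unions at limit stages. At step $\alpha$ we will assign to each $\cI\in\bF_\alpha$ a proper ideal $\cI'\supseteq\cI$, which is $\beta$-tame for some $\beta<\lambda$, in a way that preserves inclusions. Then $\bF_{\alpha+1}=\bF_\alpha\cup\{\cI':\cI\in\bF_\alpha\}$ has the three properties.

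\smallskip
\textbf{Case 1:} The $\alpha$-th object is a function $f$.

Let $\theta=\sup\{\theta(\cI,S,f):\cI\in\bF_\alpha\}$, which is countable since $f$ is bounded. Fix $\cI\in\bF_\alpha$. The ordinal $\theta(\cJ,S,f)$ is non-decreasing in $\cJ$ and $\bF_\alpha$ is directed, so the supremum over $\{\cJ\in\bF_\alpha:\cJ\supseteq\cI\}$ is also $\theta$. Applying Lemma \ref{lem:glue} to this subfamily, we see that $f^{-1}[D(z)]\notin\cI$ for comeager many $z\in P(\theta,\lambda)$.

As $|\bF_\alpha|<\covM$, there is one $z$ that works for all $\cI\in\bF_\alpha$. Let $A=f^{-1}[D(z)]$ and $\cI'=\cI|A$. Then $S\setminus A\in\cI'$, and $\otp f[A]\leq\w^\lambda+1$ by Lemma \ref{lem:small}.

\smallskip
\textbf{Case 2:} The $\alpha$-th object is a pair $(g,\cB)$, and for some $m$ the set $g^{-1}(m)$ belongs to no member of $\bF_\alpha$.

Fix such an $m$ and let $\cI'=\cI|g^{-1}(m)$.

\smallskip
\textbf{Case 3:} The $\alpha$-th object is a pair $(g,\cB)$, and every set $g^{-1}(m)$ belongs to some member of $\bF_\alpha$.

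Fix $\cI\in\bF_\alpha$. By directedness there is a chain $\cI\subseteq\cJ_0\subseteq\cJ_1\subseteq\cdots$ in $\bF_\alpha$ with $g^{-1}(m)\in\cJ_m$ for all $m$. Then
\[
\cJ=\Big\{Z\subseteq\w:g^{-1}[Z]\in\bigcup_m\cJ_m\Big\}
\]
is a proper Borel ideal containing the finite sets, so it is meager. Consider the Polish space of all functions $e:\w\to\cB$, where $\cB$ is discrete. For each $b\in\cB$, the map $e\mapsto e^{-1}(b)$ into $\mathcal P(\w)$ is continuous and open. Hence comeager many $e$ satisfy $e^{-1}(b)\notin\cJ$ for all $b\in\cB$. For such $e$, none of the sets $S_b=(e\circ g)^{-1}(b)$ is in $\cI$.

Choose one $e$ that works for all $\cI\in\bF_\alpha$, and let $\cI'=\cI^\cB$, defined from these sets $S_b$. This ideal is proper, because no $S_b$ is in $\cI$. By Proposition \ref{prop:sum}, it is $\beta$-tame for some $\beta<\lambda$. Moreover,
\begin{equation}\label{eq:kat}
(e\circ g)^{-1}[Z]\in\cI'\quad\text{for every }Z\in\fin^\cB.
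\end{equation}

\smallskip
This completes the construction. The union of $\bF_\cont$ is a proper ideal, and we let $\cU$ be its dual filter. If $g$ is the characteristic function of a subset of $S$, then Case 3 cannot occur, since the ideals are proper and form a directed family. So Case 2 puts the set or its complement in $\cU$, and $\cU$ is an ultrafilter.

Suppose that $g(\cU)$ is non-principal. Then every pair $(g,\cB)$ was treated by Case 3, and \eqref{eq:kat} shows that $\fin^\cB\leq_Kg(\cU)^*$. This proves (1). If $e$ is a witness to this inequality, then $e[Z]\notin\fin^\cB$ for every $Z\in g(\cU)$. By Lemma \ref{lem:lex}, the rank of $g(\cU)$ is at least the rank of $\cB$. Since $\delta$ is a limit ordinal, (2) follows.

Finally, Case 1 ensures that $\rk(\cU)\leq\lambda$. As $\cU$ is disjoint from $\fin^\cC$, Lemma \ref{lem:lex} shows that the order isomorphism $f:\cC\to\w^{\mu+1}$ has $\rk_\cU(f)=\mu+1$. Proposition \ref{prop:add} and (2) now give $\rk(\cU)\geq\mu+\delta=\lambda$.
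\end{proof}

\begin{coro}[$\covM=\cont$]\leavevmode
\begin{enumerate}
\item For every countable limit ordinal $\lambda$ there is a proper $J_{\w^{\lambda+1}}$-ultrafilter with no P-point below it in the Rudin--Keisler order.
\item Let $\w\leq\alpha<\w_1$. There is a non-principal ultrafilter all of whose non-principal images have rank $\alpha$ if and only if $\alpha$ is a power of $\w$.
\end{enumerate}
\end{coro}

\begin{proof}
For (1), write $\lambda=\mu+\w^\xi$ with $\xi\geq1$ and apply Theorem \ref{thm:example} and Corollary \ref{cor:main}. For (2), if $\alpha$ is a power of $\w$, apply Theorem \ref{thm:example} with $\mu=0$. Otherwise $\alpha=\mu+\delta$ with $0<\delta<\alpha$, and Corollary \ref{cor:image} provides a non-principal image of smaller rank.
\end{proof}

The same ultrafilters show that Theorem \ref{thm:main} has no analogue when order types are replaced by the ideals $\fin^\cB$. Under \textsf{CH}, this phenomenon appears in \cite{machura} in the language of the P-hierarchy.

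\begin{coro}[$\covM=\cont$]
Let $\lambda=\w^\xi$ with $1\leq\xi<\w_1$. There is an ultrafilter $\cU$ such that $\fin^\cB\leq_K\cU^*$ for every uniform barrier $\cB$ with rank in $[1,\lambda)$, and for no uniform barrier of rank $\lambda$.
\end{coro}

\begin{proof}
Take $\cU$ from Theorem \ref{thm:example} with $\mu=0$. The first assertion follows by letting $g$ be a bijection. Suppose that $t:S\to\cB$ witnesses $\fin^\cB\leq_K\cU^*$, where $\cB$ is $\lambda$-uniform, and let $c(x)=\min t(x)$. The ultrafilter $c(\cU)$ is non-principal, so there is $e:\w\to[\w]^2$ witnessing $\fin^{[\w]^2}\leq_Kc(\cU)^*$. Put $d(x)=\min e(c(x))$.

Let $A\in\cU$ and $E=\{n:(t[A])[n]\notin\fin^{\cB[n]}\}$. The image under $t$ of $A\setminus c^{-1}[E]$ is in $\fin^\cB$, so $E\in c(\cU)$, and hence $e[E]\notin\fin^{[\w]^2}$. Thus there are infinitely many $k$ such that $\min e(n)=k$ for infinitely many $n\in E$. For each such $k$, the set $t[A\cap d^{-1}(k)]$ is not in $\fin^\cB$, and so it has type $\w^\lambda$.

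Identify $\cB$ with $\w^\lambda$ and let $h(x)=\w^\lambda\cdot d(x)+t(x)$. We have shown that $\otp h[A]\geq\w^{\lambda+1}$ for every $A\in\cU$, contrary to $\rk(\cU)=\lambda$.
\end{proof}

We do not know whether the P-points can be removed from the universe altogether, and not only from below $\cU$. By Corollary \ref{cor:image}, in a model without P-points every non-principal ordinal ultrafilter has limit rank.

\begin{que}
Is it consistent that there is a non-principal ordinal ultrafilter but there are no P-points?
\end{que}

\end{document}
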